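\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lec}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{An $\alpha$-number characterization of removable sets}
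\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\nu$ be the square function of Tolsa's $\alpha$-numbers of a finite real measure $\nu$. We show that the Lipschitz harmonic capacity of every Borel set $E\subset\R^{d+1}$ satisfies
\[
\kappa(E)\sim\inf\bigl\{\|\nu\| : S\nu\ge 1\text{ on }E\bigr\},
\]
and that the sets $\{S\nu=\infty\}$ are exactly the $G_\delta$ sets all of whose compact subsets are removable. In particular, the inner and outer capacities of a Borel set are comparable. The same holds for analytic capacity and, in every codimension, for the Jones--Wolff capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $1\le d<n$. We call a measure on $\R^n$ \emph{flat} if it equals $c\HH^d|_L$ for some $c\in\R$ and some affine $d$-plane $L$. A rectifiable measure looks flat near almost every point, and the $\alpha$-numbers of Tolsa \cite{Tol09} record how quickly this happens. For a real Radon measure $\nu$ and a ball $B=B(x,r)$, let $F_B(\nu)$ be the supremum of $|\int\varphi\,d\nu|$ over all $1$-Lipschitz $\varphi$ vanishing outside $B$. Set
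\[
\alpha_\nu(x,r)=\alpha_\nu(B)=\frac1{r^{d+1}}\inf_{\cL\text{ flat}}F_B(\nu-\cL),
\qquad
S\nu(x)=\Bigl(\int_0^\infty\alpha_\nu(x,r)^2\,\frac{dr}r\Bigr)^{1/2}.
\]
Tolsa characterized uniformly rectifiable (UR) measures by a Carleson condition on these numbers. Azzam and D\k{a}browski then showed that they act as Littlewood--Paley coefficients.

\begin{theorem}[\cite{AD20}]\label{t:AD}
Let $\sigma$ be UR, $1<p<\infty$ and $f\in L^p(\sigma)$. If $|f|_{x,r}$ is the $\sigma$-average of $|f|$ over $B(x,r)$, then
\[
\|f\|_{L^p(\sigma)}\sim\Bigl\|\Bigl(\int_0^\infty\bigl(\alpha_{f\sigma}(x,r)+|f|_{x,r}\alpha_\sigma(x,r)\bigr)^2\frac{dr}r\Bigr)^{1/2}\Bigr\|_{L^p(\sigma)}.
\]
\end{theorem}

Here a UR set is given in advance. But $S\nu(x)$ makes sense for every finite $\nu$ and every $x\in\R^n$. By \cite{Tol15} it is finite $\HH^d$-a.e.\ on each Lipschitz graph when $\nu\ge0$. In this paper we drop the reference set and determine exactly where $S\nu$ can be large. The answer is given by the capacities of Painlev\'e's problem.

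For compact $K\subset\R^{d+1}$, the \emph{Lipschitz harmonic capacity} $\kappa(K)$ is the supremum of $|\langle\Delta f,1\rangle|$ over $1$-Lipschitz functions $f$ harmonic outside $K$. For compact $K\subset\mathbb C$, the \emph{analytic capacity} $\gamma(K)$ is the supremum of $|f'(\infty)|$ over $f$ analytic outside $K$ with $|f|\le1$. Each vanishes precisely when $K$ is removable for the corresponding class. For a positive measure $\mu$ put
\begin{gather*}
\theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^d},\qquad
\beta_\mu(x,r)^2=\inf_L\frac1{r^{d}}\int_{B(x,r)}\frac{\dist(y,L)^2}{r^2}\,d\mu(y),\\
U\mu(x)=\sup_{r>0}\theta_\mu(x,r)+\Bigl(\int_0^\infty\beta_\mu(x,r)^2\theta_\mu(x,r)\frac{dr}r\Bigr)^{1/2}.
\end{gather*}
We say $\mu$ is \emph{admissible} if it has compact support and $U\mu\le1$ on $\supp\mu$. The inner and outer \emph{Jones--Wolff capacities} of $E\subset\R^n$ are
\[
\Gamma(E)=\sup\{\|\mu\|:\mu\text{ admissible},\ \supp\mu\subset E\},\qquad
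\Gamma^*(E)=\inf\{\Gamma(O):O\supset E\text{ open}\}.
\]
The following result builds on \cite{Tol03,Vol03}.

\begin{theorem}[\cite{AT15,DT24}]\label{t:DT}
Let $K$ be compact. If $n=d+1$, then $\kappa(K)\sim\Gamma(K)$. If $n=2$, then also $\gamma(K)\sim\Gamma(K)$.
\end{theorem}

\begin{maintheorem}
Let $E\subset\R^n$. With constants depending only on $n$ and $d$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma^*(E)\sim\inf\{\|\nu\|:S\nu\ge1\text{ on }E\}$.
\item If $E$ is Borel, or more generally Souslin, then $\Gamma^*(E)\sim\Gamma(E)$.
\item $E=\{S\nu=\infty\}$ for some $\nu$ if and only if $E$ is a $G_\delta$ set and $\Gamma(E)=0$.
\end{enumerate}
In \textup{(i)} and \textup{(iii)}, $\nu$ may range over finite real measures or over finite positive measures.
\end{maintheorem}

Extend $\kappa$ to all sets by taking the supremum over compact subsets, and let $\kappa^*(E)$ be the infimum of $\kappa(O)$ over open $O\supset E$. Theorem \ref{t:DT} then gives the following.

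\begin{cor}\label{c:kappa}
For every Borel set $E\subset\R^{d+1}$,
\[
\kappa(E)\sim\kappa^*(E)\sim\inf\{\|\nu\|:S\nu\ge1\text{ on }E\}.
\]
A compact set is removable for Lipschitz harmonic functions if and only if it equals $\{S\nu=\infty\}$ for some finite measure $\nu$. In the plane, the same is true for $\gamma$ and bounded analytic functions.
\end{cor}

The level sets $\{S\nu>t\}$ are open, so we also learn which measures can replace $\sigma$ in an endpoint version of Theorem \ref{t:AD}.

\begin{cor}\label{c:sigma}
Let $\sigma$ be a positive Radon measure on $\R^n$. The estimate $\sigma(\{S\nu>t\})\le C\|\nu\|/t$ holds for some $C$ and all $\nu$, $t$ if and only if $\sigma\le C'\Gamma$ on compact sets for some $C'$. Moreover, $S\nu<\infty$ $\sigma$-a.e.\ for every finite $\nu$ if and only if $\sigma$ vanishes on compact $\Gamma$-null sets.
\end{cor}

\subsection*{Sharpness of the result}
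Part (i) contains the inequality $\Gamma(\{S\nu>t\})\lec\|\nu\|/t$, and says that every set is contained in a level set for which it is nearly an equality. There is no strong type version, since $S\delta_0(x)\sim|x|^{-d}$ and $\Gamma(B(0,r))\sim r^d$.

We leave three matters open. We prove comparability of $\kappa$ and $\kappa^*$, not equality. For $1<d<n-1$ we do not compare $\Gamma$ with the capacity of the Riesz kernel; the solution of the David--Semmes problem in \cite{OAI26} concerns Ahlfors regular measures. Finally, we were unable to answer the following.

\begin{question}
If $\nu$ is a finite measure in the plane, does almost every line miss $\{S\nu=\infty\}$?
\end{question}

A Borel set of positive Favard length contains a compact set of positive Favard length. By Corollary \ref{c:kappa}, the question is therefore equivalent to the unsolved half of Vitushkin's conjecture, for which see \cite{CT20,MU26}.

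\subsection*{Related work}
The closest precedent for (i) is Tolsa's dual description of the capacity $\gamma_+$ of compact planar sets by the curvature potential of a positive measure \cite{Tol02}. That potential is monotone in the measure and comes from a cubic energy, which can be minimized. The function $S\nu$ has neither property. We replace minimization by Brouwer's theorem, applied to the map used by Nash \cite{Nas51}.

Parts (ii) and (iii) are analogues of the capacitability theorem \cite{Cho54} and of the Deny--Choquet theorem on polar $G_\delta$ sets \cite{Cho59}. Choquet's argument needs exact continuity along increasing sequences of sets, which we obtain for an auxiliary capacity. We have not found (ii) in the literature, even for $\gamma$, although in that case the recent work \cite{Sar26} on subadditivity suggests another route.

Along the way we compare $S$ and $U$ on average. Comparisons of this kind are proved for other square functions in \cite{Tol17,JNT18}, and \cite{ATT20} deduces rectifiability from $\alpha$-numbers under a doubling hypothesis. Section \ref{s:L2} follows the compactness scheme of \cite{JNT18}, Section \ref{s:weak} adapts the martingale argument of \cite{Tol09,AD20}, and Section \ref{s:lower} uses the computation behind the monotonicity formula for varifolds \cite{All72}.

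\subsection*{Organization of the article}
In Section \ref{s:prelim} we reduce the Main Theorem to three propositions. Section \ref{s:L2} bounds $S\sigma$ in $L^2(\sigma)$ for admissible $\sigma$, and Section \ref{s:weak} derives the weak type inequality from this. In Section \ref{s:lower} we construct measures whose square function is large on prescribed sets. Section \ref{s:cap} proves (ii).

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Implicit constants in $\lec$ and $\sim$ depend only on $n$ and $d$, unless a subscript says otherwise. Balls are open, and $\lambda B$ is the concentric dilate of $B$. We write $\|\nu\|$ for total variation and $\theta_\nu=\theta_{|\nu|}$. Weak convergence is tested on compactly supported continuous functions. For matrices, $M:M'=\tr(M^TM')$.

The \emph{Whitney cubes} of an open set $O\ne\R^n$ are closed dyadic cubes $Q$ with disjoint interiors and union $O$ such that
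\[
10\delta_Q\le\dist(Q,O^c)\le30\delta_Q,\qquad\delta_Q:=\diam Q.
\]

\subsection{$\alpha$-numbers}
By compactness, the infima defining $\alpha_\nu(B)$ and $\beta_\mu(B)$ are attained. We have $\alpha_\nu\le\theta_\nu$ and $\beta_\mu^2\le\theta_\mu$. The quantities $r^{d+1}\alpha_\nu$, $r^{d+2}\beta_\mu^2$ and $r^d\theta_\nu$ increase with the ball, and we use this without comment.

Let $S_t\nu$ and $U_t\mu$ be defined like $S\nu$ and $U\mu$, using only radii $r\ge t$. Then
\begin{equation}\label{e:shift}
\alpha_\nu(x,t)\lec S_t\nu(x),\qquad S_t\nu(y)\lec S_t\nu(x)\quad\text{if }|x-y|\le100t.
\end{equation}
Clearly $|\alpha_\nu(B)-\alpha_{\nu'}(B)|\le r^{-d-1}F_B(\nu-\nu')$. Taking $\nu'$ to be a translate of $\nu$, we see that for finite $\nu$ the function $S_t\nu$ is continuous, so $S\nu$ is lower semicontinuous. If $\nu_j\to\nu$ weakly, then $F_B(\nu_j-\nu)\to0$ for every $B$, by the Arzel\`a--Ascoli theorem. If also $\sup\|\nu_j\|<\infty$, it follows that
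\begin{equation}\label{e:conv}
S_t\nu_j\to S_t\nu\quad\text{locally uniformly, for each }t>0.
\end{equation}

\subsection{The capacity}
The potential $U\mu$ is monotone in $\mu$ and homogeneous of degree one. In particular, the restriction of an admissible measure to a compact set is admissible. Hence $\Gamma$ is countably subadditive on Borel sets, and $\Gamma^*$ on all sets. By scaling, $\Gamma(\R^n)=\infty$.

If $\mu$ is admissible, then $U\mu\lec1$ everywhere: when $y$ is a nearest point of $\supp\mu$ to $x$, any $B(x,r)$ meeting $\supp\mu$ lies in $B(y,2r)$. This bound passes to weak limits, because $\theta_\mu$ and $\beta_\mu$ are lower semicontinuous in $\mu$. Applying this to admissible measures on shrinking neighbourhoods of $K$ gives
\begin{equation}\label{e:outer}
\Gamma^*(K)\lec\Gamma(K)\quad\text{for compact }K.
\end{equation}

The only deep result used in the proof of the Main Theorem is the following special case of a theorem of Girela-Sarri\'on.

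\begin{theorem}[\cite{GS19}]\label{t:GS}
Let $\mu$ be admissible, and let $k$ be an odd kernel with $|\nabla^jk(x)|\le|x|^{-d-j}$ for $j=0,1,2$. Then the truncated singular integrals with kernel $k$ are bounded on $L^2(\mu)$, with norm depending only on $n$ and $d$.
\end{theorem}

\subsection{Reduction to three propositions}

\begin{prop}\label{p:weak}
If $\nu$ is a finite real measure and $t>0$, then $\Gamma(\{S\nu>t\})\lec\|\nu\|/t$.
\end{prop}

\begin{prop}\label{p:equil}
Let $O_i$ be countably many open sets and let $\lambda_i>0$. Put $s_i=(\lambda_i\Gamma(O_i))^{2/3}$ and assume $s=\sum_is_i<\infty$. Then there are positive measures $\nu_i$, supported in $\overline{O_i}$ and with $\|\nu_i\|\lec s_is^{1/2}$, such that for $\nu=\sum_i\nu_i$ and every $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S\nu\ge\lambda_i$ on $O_i$;
\item $S\nu\le\lambda_i$ on $\supp\nu_i\setminus O_i$;
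\item in $O_i$, the measure $\nu_i$ has a locally bounded density with respect to Lebesgue measure.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:cap}
If $E$ is a Souslin set, then $\Gamma^*(E)\lec\Gamma(E)$.
\end{prop}

\begin{proof}[Proof of the Main Theorem using the propositions]
If $S\nu\ge1$ on $E$, then $E$ lies in the open set $\{S\nu>1/2\}$, so $\Gamma^*(E)\lec\|\nu\|$. Conversely, Proposition \ref{p:equil} with one open set $O\supset E$ and $\lambda=1$ gives a positive $\nu$ with $S\nu\ge1$ on $O$ and $\|\nu\|\lec\Gamma(O)$. This proves (i), without using Proposition \ref{p:cap}. That proposition is (ii).

The set $\{S\nu=\infty\}=\bigcap_k\{S\nu>k\}$ is a $G_\delta$ of capacity zero. For the converse in (iii), write $E=\bigcap_kG_k$ with $G_k\ne\R^n$ open and decreasing. By (ii), $\Gamma^*(E)=0$. Enumerate by $i\in\N$ the pairs $(k,W)$, where $W$ is a Whitney cube of $G_k$. Put $\lambda_i=k$. Choose an open set $O_i\supset E\cap W$, inside the $\delta_W$-neighbourhood of $W$, with
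\[
s_i\le2^{-i}\min(1,\delta_W)^{d+1}.
\]
The measure $\nu$ from Proposition \ref{p:equil} is finite, and $S\nu=\infty$ on $E$ by (a).

Let $x\notin E$. If $x\notin G_k$, then $\dist(x,\supp\nu_i)\ge\delta_W$ for each pair $i=(k,W)$. So all such pairs together give $B(x,r)$ mass $\lec r^{d+1}$. There are only finitely many $k$ with $x\in G_k$, and so only finitely many of the remaining $\nu_i$ charge a small neighbourhood of $x$. If $x\in\supp\nu_i\setminus O_i$ for one of them, then $S\nu(x)<\infty$ by (b). Otherwise they all have bounded density near $x$, by (c). Then $\theta_\nu(x,r)=O(r)$ as $r\to0$, and again $S\nu(x)<\infty$.
\end{proof}

\section{$\|S\sigma\|_{L^2(\sigma)}^2\lec\|\sigma\|$ for admissible $\sigma$}\label{s:L2}

\begin{prop}\label{p:L2}
If $\sigma$ is admissible, then $\int(S\sigma)^2\,d\sigma\lec\|\sigma\|$.
\end{prop}

The $\beta$-numbers say that $\sigma$ lies near a plane. To see that it is evenly spread there we use the numbers
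\[
\tau_\mu(x,r)=\sup_\psi\frac1{r^d}\Bigl|\int\psi\Bigl(\frac{x-y}r\Bigr)d\mu(y)\Bigr|,
\]
where $\psi$ is odd, supported in $B(0,1)$, and $\|\psi\|_{C^{n+3}}\le1$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{l:tau}
If $\sigma$ is admissible, then $\int\!\int_0^\infty\tau_\sigma(x,r)^2\,\frac{dr}r\,d\sigma(x)\lec\|\sigma\|$.
\end{lemma}

\begin{proof}
First fix one smooth odd $\psi$ supported in $\overline B(0,2)$, and let $\psi_r=r^{-d}\psi(\cdot/r)$. Apply Theorem \ref{t:GS} to the finite sums $\sum_j\pm\psi_{2^jt}$, average over the signs, and integrate over $t\in[1,2]$. This gives
\[
\int\!\!\int_0^\infty|\psi_r*\sigma|^2\,\frac{dr}r\,d\sigma\lec\|\psi\|_{C^2}^2\|\sigma\|.
\]
Every $\psi$ in the definition of $\tau$ has an expansion $\psi(z)=\sum_{k\in\Z^n\setminus\{0\}}b_k\zeta(|z|)\sin(k\cdot z)$ with $|b_k|\lec|k|^{-n-3}$. The $k$-th function has $C^2$ norm $\lec|k|^2$, so Minkowski's inequality finishes the proof.
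\end{proof}

For a positive measure $\mu$ set
\[
a_\mu(x,r)=\alpha_\mu(x,r)^2\theta_\mu(x,r),\quad
g_\mu(x,r)=\beta_\mu(x,r)^2\theta_\mu(x,r)^2+\frac1{r^d}\int_{B(x,r)}\tau_\mu(y,r)^2d\mu(y).
\]
There is $N=N(n,d)$ such that $g_\mu(0,R)\le A^{N-1}g_\mu(0,A)$ for $1\le R\le A$. Let $dm=r^{d-n-1}dx\,dr$ and
\[
T_A(\mu)=\int_{\{r>1/A,\ |x|<20\max(1,r)\}}\min(r,r^{-n-1})\,a_\mu(x,r)\,dm.
\]

\begin{lemma}\label{l:local}
For every $\eta>0$ there is $A>1$ such that all finite positive $\mu$ satisfy
\[
a_\mu(0,1)\le A^Ng_\mu(0,A)+\eta\,T_A(\mu).
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails for $A=j$ and $\mu=\mu_j$, for every $j\ge2$. All terms are cubic in the measure, so we may assume $\mu_j(B(0,1))=1$. Put $\alpha_j=\alpha_{\mu_j}(0,1)\in(0,1]$. Then
\begin{equation}\label{e:fail}
T_j(\mu_j)\le\alpha_j^2/\eta,\qquad g_{\mu_j}(0,R)\le\alpha_j^2/j\quad(1\le R\le j).
\end{equation}
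Comparing $B(0,R)$ with the balls $B(x,r)$ for $|x|<R$ and $2R<r<3R$, we get $a_{\mu_j}(0,R)\lec_{R,\eta}\alpha_j^2$. Also $\alpha_{\mu_j}(0,R)\ge R^{-d-1}\alpha_j$ and $\theta_{\mu_j}(0,R)\ge R^{-d}$. Hence, for each $R\ge1$,
\begin{equation}\label{e:bounds}
\mu_j(B(0,R))\lec_{R,\eta}1,\qquad\alpha_{\mu_j}(0,R)\lec_{R,\eta}\alpha_j,\qquad\beta_{\mu_j}(0,R)=o(\alpha_j).
\end{equation}
Pass to a subsequence with $\mu_j\to\mu$ weakly. Then $\mu$ is supported on a $d$-plane $L$, and there is a point $x_0\in\supp\mu\cap\overline B(0,1)$.

\medskip\noindent\emph{Step 1: $\mu$ is flat.}
By \eqref{e:fail}, $\psi*\mu=0$ on $\supp\mu$ for all odd $\psi\in C_c^\infty$. So $\mu$ is invariant under reflection through each point of its support. The closed group $H$ of translations preserving $\mu$ therefore contains $2(x-x_0)$ for every $x\in\supp\mu$. Near $0$, the group $H$ coincides with a subspace $V$, of dimension $k\le d$. Hence $\mu=c\HH^k|_{x_0+V}$ near $x_0$, with $c>0$.

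Suppose $k<d$. Since $\HH^k|_V$ is not flat, scaling gives $a_\mu(x,r)\gtrsim_cr^{3(k-d)}$ for small $r$ and for $x$ near $x_0$ with $\dist(x,x_0+V)<r/2$. So $\int_{\{|x|<20,\,r<1\}}r\,a_\mu\,dm$ diverges, because $r^{2(k-d)}$ is not integrable at $0$. But this integral is at most $1/\eta$, by \eqref{e:fail} and Fatou's lemma. Thus $k=d$ and $\mu=c\HH^d|_L$.

\medskip\noindent\emph{Step 2: projection to a plane.}
Let $L_j$ attain $\beta_{\mu_j}(0,10)$ and let $h_j=\dist(\cdot,L_j)$. Then $L_j\to L$, and by \eqref{e:bounds} and the Cauchy--Schwarz inequality
\begin{equation}\label{e:h}
\int_{B(0,10)}h_j\,d\mu_j=o(\alpha_j).
\end{equation}
Let $\Pi_j:\R^n\to\R^d$ be linear, isometric on $L_j$, and zero on the directions normal to $L_j$. For $y\in\R^d$ let $y^*$ be the point of $L_j$ with $\Pi_jy^*=y$. We denote balls in $\R^d$ by $D(y,s)$. The image $\sigma_j$ of $\mu_j|_{B(0,10)}$ under $\Pi_j$ converges weakly to $c\,dy$ on $D(0,3)$.

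Fix $0<s\le1$. We claim that, for large $j$, any Lipschitz $f$ with $\int f\,dy=0$ which vanishes outside some $D(y,s)\subset D(0,3)$ satisfies
\begin{equation}\label{e:meanzero}
\Bigl|\int f\,d\sigma_j\Bigr|\lec\Lip(f)\bigl(s^{d+1}\alpha_{\mu_j}(y^*,3s)+o(\alpha_j)\bigr).
\end{equation}
Indeed, $\tilde f=(f\circ\Pi_j)\,\zeta(h_j/s)$ vanishes outside $B(y^*,3s)$. It satisfies $\Lip(\tilde f)\lec\Lip(f)$ and $|\tilde f-f\circ\Pi_j|\le\Lip(f)h_j$. The flat measures attaining $\alpha_{\mu_j}(y^*,3s)$ converge to $\mu$, uniformly in $y$. For large $j$ their planes are thus graphs over $L_j$ which stay within distance $s$ of it above $D(y,s)$, so they annihilate $\tilde f$. Now \eqref{e:meanzero} follows from \eqref{e:h}.

\medskip\noindent\emph{Step 3: smooth averages of $\sigma_j$ are almost constant.}
Let $\chi\ge0$ be smooth, even and supported in $(-1,1)^d$, with $\sum_{i\in\Z^d}\chi(\cdot-i)=1$. Fix a small $\ve>0$, and put $s=\sqrt d\,\ve<1/5$ and $v_j=\chi(\cdot/\ve)*\sigma_j$. Applying \eqref{e:meanzero} and \eqref{e:bounds} to derivatives of $\chi(\cdot/\ve)$, we see that $\nabla v_j/\alpha_j$ is bounded in $C^1(D(0,2))$.

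Write $z^\perp$ for the component of $z$ normal to $L_j$. The function
\[
\psi_j(z)=\ve^{-1}(\nabla\chi)(\Pi_jz/\ve)\,\zeta(|z^\perp|)
\]
is odd, supported in $B(0,3)$, and bounded in $C^{n+3}$ uniformly in $j$. If $|\Pi_jx|<2$ and $h_j(x)\le1/2$, then
\[
|\nabla v_j(\Pi_jx)-\psi_j*\mu_j(x)|\lec_\ve\mu_j\bigl(B(0,10)\cap\{h_j>1/2\}\bigr)=o(\alpha_j).
\]
Together with \eqref{e:fail} and \eqref{e:h}, this gives $\int_{D(0,2)}|\nabla v_j/\alpha_j|^2d\sigma_j\to0$. The functions $\nabla v_j/\alpha_j$ are equicontinuous and $\sigma_j\to c\,dy$, so they tend to $0$ uniformly. Hence there are numbers $c_j$ with
\begin{equation}\label{e:const}
v_j=c_j\ve^d+o(\alpha_j)\quad\text{uniformly on }D(0,2).
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Let $\varphi$ be $1$-Lipschitz and vanish outside $B(0,1)$, and put $f(y)=\varphi(y^*)$. By \eqref{e:h},
\[
\int\varphi\,d(\mu_j-c_j\HH^d|_{L_j})=\int f\,(d\sigma_j-c_j\,dy)+o(\alpha_j).
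\]
Let $y_i=\ve i$, $\chi_i=\chi((\cdot-y_i)/\ve)$ and $t_i=\ve^{-d}\int\chi_if\,dy$. Then $f=\sum_it_i\chi_i+\sum_i\chi_i(f-t_i)$, with sums over $|y_i|<2$. We estimate the first sum by \eqref{e:const}. The terms of the second have mean zero and Lipschitz constant $\lec1$, so \eqref{e:meanzero} applies. Taking the supremum over $\varphi$,
\[
\alpha_j\lec\sum_i\ve^{d+1}\alpha_{\mu_j}(y_i^*,3s)+o(\alpha_j),
\]
with an implicit constant independent of $\ve$. If $|x-y_i^*|<s$ and $4s<r<5s$, then $a_{\mu_j}(x,r)\gtrsim c\,\alpha_{\mu_j}(y_i^*,3s)^2$ for large $j$. These regions have bounded overlap and $m$-measure $\sim\ve^d$. By the Cauchy--Schwarz inequality and \eqref{e:fail},
\[
\alpha_j^2\lec\ve^2\sum_i\ve^d\alpha_{\mu_j}(y_i^*,3s)^2+o(\alpha_j^2)
\lec\frac\ve c\,T_j(\mu_j)+o(\alpha_j^2)\le\Bigl(\frac{\ve}{c\eta}+o(1)\Bigr)\alpha_j^2.
\]
This is impossible if $\ve$ was chosen small enough.
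\end{proof}

\begin{proof}[Proof of Proposition \ref{p:L2}]
Let $I_\delta=\int_{\{r>\delta\}}a_\sigma\,dm$, which is finite for $\delta>0$. Since $\theta_\sigma\lec1$, we have $I_{\delta/A}-I_\delta\lec\|\sigma\|\log A$. By Fubini's theorem, admissibility and Lemma \ref{l:tau},
\[
\int g_\sigma\,dm\lec\int\!\!\int_0^\infty\bigl(\beta_\sigma^2\theta_\sigma+\tau_\sigma^2\bigr)\frac{dr}r\,d\sigma\lec\|\sigma\|.
\]
Rescaled to $B(y,t)$, Lemma \ref{l:local} reads
\[
a_\sigma(y,t)\le A^Ng_\sigma(y,At)+\frac\eta{t^d}\int_{\{r>t/A,\ |x-y|<20\max(t,r)\}}\min\Bigl(\frac rt,\frac{t^{n+1}}{r^{n+1}}\Bigr)a_\sigma\,dm.
\]
Integrate this against $dm(y,t)$ over $t>\delta$. As $\int_0^\infty\max(1,u)^n\min(u,u^{-n-1})\frac{du}u<\infty$, we get
\[
I_\delta\le C(A)\|\sigma\|+C_0\eta\,I_{\delta/A},
\]
with $C_0$ independent of $A$. Choosing $\eta=1/(2C_0)$ and letting $\delta\to0$ gives $\int a_\sigma\,dm\lec\|\sigma\|$. Finally, $\alpha_\sigma(y,r)^2\lec r^{-n}\int_{B(y,r)}\alpha_\sigma(x,2r)^2dx$, so $\int(S\sigma)^2d\sigma\lec\int a_\sigma\,dm$.
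\end{proof}

\section{$\Gamma(\{S\nu>t\})\lec\|\nu\|/t$}\label{s:weak}

\begin{proof}[Proof of Proposition \ref{p:weak}]
By homogeneity it suffices to show the following: if $\sigma\ne0$ is admissible and $\|\nu\|=\|\sigma\|$, then $S\nu\lec1$ at some point of $\supp\sigma$.

By the one-third trick there are $3^n$ dyadic grids such that each ball $B(x,r)$ lies in a cube $Q$ from one of them with side $\ell(Q)\le12r$. Put $A=2\cdot3^n$. Choose $\ell_0\in2^{\Z}$ so large that $S_{\ell_0/12}\nu\le1$ everywhere. From now on we consider only cubes of side at most $\ell_0$.

Fix one grid. Call a cube \emph{good} if it and all its ancestors $Q$ satisfy $\sigma(Q)>0$ and $|\nu|(Q)\le A\sigma(Q)$. The maximal cubes which are not good are the \emph{stopping cubes}. They are disjoint, and each satisfies $\sigma(Q)\le|\nu|(Q)/A$.

For good $R$, let $R'$ run over its good children and let $R^s$ be the union of its other children. The sets $R^s$ are disjoint. Put $c_R=\nu(R)/\sigma(R)\in[-A,A]$ and
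\[
\Delta_R=\sum_{R'}c_{R'}\sigma|_{R'}+\nu|_{R^s}-c_R\sigma|_R.
\]
This measure lives on $R$ and has total mass zero. Expanding the square gives
\[
\sum_{R'}|c_{R'}-c_R|^2\sigma(R')\le\sum_{R'}c_{R'}^2\sigma(R')-c_R^2\sigma(R)+2A|\nu|(R^s).
\]
In any one generation $\sum c_R^2\sigma(R)\le A\|\nu\|$, so by telescoping the left-hand sides add up to at most $3A\|\nu\|$. Moreover,
\[
\|\Delta_R\|\le\sum_{R'}|c_{R'}-c_R|\sigma(R')+2|\nu|(R^s),\qquad|\nu|(R^s)\le A\sigma(R).
\]
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{e:mart}
\sum_{R\text{ good}}\frac{\|\Delta_R\|^2}{\sigma(R)}\lec\|\nu\|.
\end{equation}

For good $Q$ we have $\nu|_Q-c_Q\sigma|_Q=\sum_{R\subset Q}\Delta_R$, summed over good $R$, when tested on Lipschitz functions. Hence, if $B(x,r)\subset Q$ and $\ell(Q)\le12r$,
\begin{equation}\label{e:alphanu}
\alpha_\nu(x,r)\lec\alpha_\sigma(x,r)+e(Q),\qquad e(Q):=\frac1{\ell(Q)^{d+1}}\sum_{R\subset Q}\ell(R)\|\Delta_R\|.
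\end{equation}
We have $\sum_{R\subset Q}\ell(R)\sigma(R)\le2\ell(Q)\sigma(Q)$ and $\sigma(Q)\lec\ell(Q)^d$. So the Cauchy--Schwarz inequality and \eqref{e:mart} give
\[
\sum_{Q\text{ good}}e(Q)^2\sigma(Q)\lec\sum_Q\sum_{R\subset Q}\frac{\ell(R)}{\ell(Q)}\frac{\|\Delta_R\|^2}{\sigma(R)}\lec\|\nu\|.
\]

Let $X$ be the complement of the stopping cubes of all the grids. Then $\sigma(X)\ge\|\sigma\|/2$, and every cube meeting $X$ is good. By \eqref{e:alphanu}, the last display and Proposition \ref{p:L2}, $\int_X(S\nu)^2d\sigma\lec\|\sigma\|$. The required point exists.
\end{proof}

\section{$\inf\{\|\nu\|:S\nu\ge1\text{ on }O\}\lec\Gamma(O)$}\label{s:lower}

To prove Proposition \ref{p:equil} we must bound $U$ by $S$. This cannot be done scale by scale, because a small mass $\ve$ away from a plane of unit density contributes $\ve$ to $\beta^2\theta$ but only $\ve^2$ to $\alpha^2$. We show that the excess is controlled by a derivative in $r$.

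\subsection{A monotonicity formula}
Fix a smooth nonincreasing $f:[0,\infty)\to[0,\infty)$ which vanishes on $[4,\infty)$ and has $f\ge1$ and $f'\le-1$ on $[0,1]$. Let $\phi(z)=f(|z|^2)$. For a finite positive $\mu$ put
\[
u_r(x)=\frac1{r^d}\int\phi\Bigl(\frac{x-y}r\Bigr)d\mu(y)\ge\theta_\mu(x,r),\qquad\dot u_r=r\partial_ru_r.
\]

\begin{lemma}\label{l:mono}
Let $\Omega$ be a Borel set, $r>0$, and $Z$ a maximal $r/2$-separated subset of $\R^n$. Put $B_z=B(z,r)$ and $B_z^*=20B_z$. Let $Z_1$ consist of the $z\in Z$ with $B_z\subset\Omega$, and $Z_2$ of those for which $B_z$ meets both $\Omega$ and $\Omega^c$. Then
\begin{multline*}
\int_\Omega\beta_\mu(x,r)^2\theta_\mu(x,r)\,d\mu\le\int_\Omega u_r\dot u_r\,d\mu\\
+C\sum_{z\in Z_1}\alpha_\mu(B_z^*)^2\mu(B_z^*)+C\sum_{z\in Z_2}\alpha_\mu(B_z^*)\theta_\mu(B_z^*)\mu(B_z^*).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling, assume $r=1$ and write $u=u_1$. Let $\chi_z$ be a partition of unity subordinate to the balls $B_z$, with uniformly bounded derivatives. Let $\cL_z=c_z\HH^d|_{L_z}$ attain $\alpha_\mu(z,10)$, and let $\pi_z$ be the orthogonal projection onto the direction of $L_z$. Set
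\[
P(x)=\sum_z\chi_z(x)\pi_z,\qquad X(x)=\int(x-y)\phi(x-y)\,d\mu(y).
\]
Since $\tr P=d$, differentiation gives
\[
\dot u_1(x)+P(x):\nabla X(x)=\int2\bigl|f'(|x-y|^2)\bigr|\,(x-y)\cdot(I-P(x))(x-y)\,d\mu(y).
\]
As $P(x)$ is a convex combination of projections, the right-hand side is at least $\beta_\mu(x,1)^2$. Multiply by $u$ and write $X=\sum_z\chi_zX$. It remains to prove, for fixed $z$ and with $\alpha=\alpha_\mu(B_z^*)$ and $\theta=\theta_\mu(B_z^*)$, that
\begin{equation}\label{e:firstvar}
|P:\nabla(\chi_zX)|\lec\alpha,\qquad\Bigl|\int u\,P:\nabla(\chi_zX)\,d\mu\Bigr|\lec\theta\alpha^2.
\end{equation}

Let $\cL=c\HH^d|_L$ attain $\alpha$. If $L$ misses $5B_z$, replace $c$ by $0$. Let $\pi$ be the projection onto the direction of $L$, and put $h=\dist(\cdot,L)$ and $\vartheta=\max_{|w-z|<2}\|\pi_w-\pi\|$. Then
\begin{gather*}
F_{5B_z}(\mu-\cL)\lec\alpha,\qquad|c|\lec\theta,\qquad\mu(4B_z)\lec|c|+\alpha,\\
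|c|\vartheta\lec\alpha,\qquad|c|\int_{B_z}h\,d\mu\lec|c|\alpha.
\end{gather*}
The first line is clear. For the second we may assume that $L$ meets $5B_z$. If $|w-z|<2$, then $F_{8B_z}(\cL-\cL_w)\lec\alpha$. Testing with $\min(\dist(\cdot,L_w),\dist(\cdot,(8B_z)^c))$ gives $|c|\,\|\pi_w-\pi\|\lec\alpha$. Testing $\mu-\cL$ with $\min(h,\dist(\cdot,(B_z^*)^c))$ gives the last bound.

Define $u^0$ and $X^0$ like $u$ and $X$, with $\cL$ in place of $\mu$. Then $u-u^0$ and $X-X^0$ have $C^2$ norm $\lec\alpha$ on $2B_z$. Split
\[
\chi_zX=Y+Y',\qquad Y=\chi_zX^0,\qquad\|Y'\|_{C^2}\lec\alpha.
\]

By symmetry, $Y(x)=c\,b(x)N(x)$, where $b$ is a scalar function with $\|b\|_{C^1}\lec1$ and $N(x)=(I-\pi)(x-x_L)$ for any $x_L\in L$. Thus
\[
\pi_w:\nabla Y=c\,\bigl(b\tr(\pi_w(I-\pi))+\pi_wN\cdot\nabla b\bigr).
\]
The trace is the squared Hilbert--Schmidt norm of $(\pi_w-\pi)(I-\pi)$, and $|\pi_wN|\le\vartheta h$. Hence $|P:\nabla Y|\lec|c|(\vartheta^2+\vartheta h)\lec\alpha$, which gives the first estimate in \eqref{e:firstvar}. Also
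\[
\int u\,|P:\nabla Y|\,d\mu\lec\theta\bigl(|c|\vartheta^2(|c|+\alpha)+|c|\vartheta\alpha\bigr)\lec\theta\alpha^2.
\]

The function $u\,P:\nabla Y'$ vanishes outside $B_z$ and has Lipschitz constant $\lec\theta\alpha$. So, up to an error $O(\theta\alpha^2)$, we may integrate it against $\cL$ instead of $\mu$. Replacing then $u$ by $u^0$ and $P$ by $\pi$ costs $O(|c|\alpha(\alpha+|c|\vartheta))=O(\theta\alpha^2)$. What remains is $\int u^0\,\pi:\nabla Y'\,d\cL$. This vanishes by the divergence theorem, since $u^0$ is constant on $L$.
\end{proof}

\subsection{From $S$ to $U$}

\begin{lemma}\label{l:SU}
Let $\mu$ be a finite positive measure, and let $\rho$ be a $\frac1{100}$-Lipschitz function on $\R^n$ with $\inf\rho>0$. If $S_{\rho(x)}\mu(x)\le\lambda$ for all $x$, then
\[
\mu(\{x:U_{\rho(x)}\mu(x)>t\})\lec\lambda^2t^{-2}\|\mu\|\qquad(t>0).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=1$. Apply Lemma \ref{l:mono} with $\Omega=\{\rho<r\}$. For $z\in Z_1\cup Z_2$ and $x\in B_z^*$ we have $\rho(x)<2r$, and so $\alpha_\mu(B_z^*)\lec\alpha_\mu(x,40r)\lec1$ by \eqref{e:shift}. If $z\in Z_2$, then also $\rho>r/2$ on $B_z^*$. Cutting $B_z^*$ into boundedly many sets of diameter less than $r/2$, we get
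\[
\theta_\mu(B_z^*)\mu(B_z^*)\lec\int_{B_z^*}\theta_\mu(x,r/2)\,d\mu\lec\int_{B_z^*}\theta_\mu(x,\rho(x))\,d\mu.
\]
Therefore
\[
\int_{\{\rho<r\}}\bigl(\beta_\mu^2\theta_\mu-u_r\dot u_r\bigr)d\mu\lec\int_{\{\rho<2r\}}\alpha_\mu(x,40r)^2d\mu+\int_{\{r/2<\rho<2r\}}\theta_\mu(x,\rho(x))\,d\mu.
\]
Integrate against $dr/r$, using $2\int_{\rho(x)}^\infty u_r\dot u_r\frac{dr}r=-u_{\rho(x)}(x)^2\le-\theta_\mu(x,\rho(x))^2$. All the integrals converge, because $\inf\rho>0$. The right-hand side becomes $\lec\|\mu\|+\int\theta_\mu(x,\rho(x))\,d\mu$. The last term can be absorbed, and we obtain
\begin{equation}\label{e:energy}
\int\theta_\mu(x,\rho(x))^2d\mu+\int\!\!\int_{\rho(x)}^\infty\beta_\mu(x,r)^2\theta_\mu(x,r)\frac{dr}r\,d\mu\lec\|\mu\|.
\end{equation}

By Chebyshev's inequality, it remains to treat $H=\{x:\sup_{r\ge\rho(x)}\theta_\mu(x,r)>t\}$. For $x\in H$ choose $r_x\ge\rho(x)$ with $\theta_\mu(x,r_x)>t$ and $\theta_\mu(x,r)\le t$ for $r\ge2r_x$. These radii are bounded. By the $5r$-covering theorem we can select among these balls a family $B_i=B(x_i,r_i)$ such that the $300B_i$ are disjoint and the $1500B_i$ cover $H$. The choice of radii gives $\mu(1500B_i)\lec\mu(B_i)$.

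The function
\[
\tilde\rho(y)=\max\Bigl(\rho(y),\ \sup_i\bigl(3r_i-\tfrac1{100}|y-x_i|\bigr)\Bigr)
\]
also satisfies the hypotheses of the lemma. On $B_i$ we have $2r_i\le\tilde\rho\le3r_i$, so $\theta_\mu(y,\tilde\rho(y))\gtrsim t$ there. Now \eqref{e:energy} for $\tilde\rho$ gives $t^2\mu(H)\lec t^2\sum_i\mu(B_i)\lec\|\mu\|$.
\end{proof}

\subsection{Equilibrium measures}

\begin{proof}[Proof of Proposition \ref{p:equil}]
Let $I$ be a finite nonempty set of pairs $q=(i,Q)$, where $Q$ is a Whitney cube of $O_i$. Given $w\in[0,\infty)^I$, spread the mass $w_q$ uniformly over $Q$ for each $q$. Call the resulting measure $\nu^w$, and let $\nu^w_i$ be the part coming from pairs with first entry $i$. Put
\[
\Phi_q(w)=\lambda_i^{-1}\min_{x\in Q}S_{\delta_Q}\nu^w(x).
\]
These functions are continuous by \eqref{e:conv}, and homogeneous of degree one. They are positive for $w\ne0$, since $\nu^w$ is not flat in any ball that it charges.

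On the simplex $\{\sum_qw_q=1\}$ let $\bar\Phi=\sum_qw_q\Phi_q$ and $p_q=(\bar\Phi-\Phi_q)_+$. By Brouwer's theorem, the map
\[
w\longmapsto\frac{w+p}{1+\sum_qp_q}
\]
has a fixed point, at which $p_q=w_q\sum_{q'}p_{q'}$ for all $q$. Some $q$ has $w_q>0$ and $\Phi_q\ge\bar\Phi$, and this forces $p=0$. So $\Phi_q\ge\bar\Phi$ for all $q$, with equality whenever $w_q>0$. Dividing $w$ by $\bar\Phi$, we arrange that
\begin{equation}\label{e:nash}
\Phi_q(w)\ge1\ \text{ for all }q\in I,\qquad\Phi_q(w)=1\ \text{ if }w_q>0.
\end{equation}

We now bound the masses. Fix $i$ with $\nu^w_i\ne0$, and call $Q$ \emph{active} if $w_{(i,Q)}>0$. Each active $Q$ contains a point $x_Q$ with $S_{\delta_Q}\nu^w(x_Q)=\lambda_i$. Set
\[
\rho(y)=\min_{Q\text{ active}}\bigl(\delta_Q+\tfrac1{100}|y-x_Q|\bigr).
\]
By \eqref{e:shift}, $S_{\rho(y)}\nu^w(y)\lec\lambda_i$ for all $y$. Take $t^2=C\lambda_i^2\|\nu^w\|/\|\nu^w_i\|$ with $C$ large. By Lemma \ref{l:SU}, the union of the active cubes contains a compact set $K$ with $\nu^w_i(K)\ge\|\nu_i^w\|/2$ on which $U_{\rho(x)}\nu^w(x)\le t$.

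Let $x\in K\cap Q$ with $Q$ active. Then $\rho(x)\le2\delta_Q$, so $U_{2\delta_Q}\nu_i^w(x)\le t$. The Whitney cubes of $O_i$ which meet $B(x,2\delta_Q)$ have diameter $\sim\delta_Q$. Hence $\nu_i^w$ has density $\lec t\delta_Q^{d-n}$ on that ball, and $\theta_{\nu_i^w}(x,r)\lec tr/\delta_Q$ for $r\le2\delta_Q$. It follows that $U\nu_i^w\lec t$ on $K$. Thus $\Gamma(O_i)\gtrsim\|\nu_i^w\|/t$, that is,
\[
\|\nu_i^w\|\lec s_i\|\nu^w\|^{1/3}.
\]
Summing over $i$ gives $\|\nu^w\|^{2/3}\lec s$, and so $\|\nu_i^w\|\lec s_is^{1/2}$.

Finally, let $I$ increase to the set of all pairs. Along a subsequence, each $\nu_i^w$ converges weakly to a measure $\nu_i$ supported in $\overline{O_i}$, with the same bound. Since the bounds are summable, $\nu^w\to\nu=\sum_i\nu_i$. Property (a) follows from \eqref{e:nash} and \eqref{e:conv}. Property (c) holds because the densities are uniformly bounded on each Whitney cube.

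If $x\in\supp\nu_i\setminus O_i$, there are cubes $Q$, active at successive stages, with $\dist(x,Q)\to0$. They are Whitney cubes of $O_i$, so $\delta_Q\to0$ and $x_Q\to x$. By \eqref{e:conv}, $S_\delta\nu(x)\le\lambda_i$ for every $\delta>0$. This is (b).
\end{proof}

\section{$\Gamma^*(E)\lec\Gamma(E)$ for Souslin sets}\label{s:cap}

Part (i) of the Main Theorem is now available. The difficulty in (ii) is that the inequality $S\nu_j\ge1$ need not survive a weak limit, because the square function may escape to small scales. We show that this happens only on a set which is $\sigma$-finite for
\[
\cM(E)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_k\Gamma(O_k):E\subset\bigcup_kO_k,\ O_k\text{ open},\ \diam O_k\le\delta\Bigr\}.
\]
This is Carath\'eodory's construction, so $\cM$ is a Borel regular outer measure \cite[Chapter 4]{Mat95}. In particular, it is continuous along increasing sequences of arbitrary sets. By subadditivity, $\Gamma^*\le\cM$.

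\begin{lemma}\label{l:escape}
Let $E_1\subset E_2\subset\cdots$, and let $\nu_j$ be positive measures with $\|\nu_j\|\le b$ and $S\nu_j\ge1$ on $E_j$. If $\nu_j\to\nu$ weakly, then for $0<\eta<1$
\[
\cM\Bigl(\bigcup_jE_j\cap\{S\nu\le1-\eta\}\Bigr)\lec\frac b\eta.
\]
\end{lemma}

\begin{proof}
It suffices to bound $\cM(X)$ for $X=E_i\cap B(0,i)\cap\{S\nu\le1-\eta\}$, uniformly in $i$. Fix $\delta>0$. By \eqref{e:conv} there is $j\ge i$ with $S_\delta\nu_j<1-\eta/2$ on $X$. On $X$, the radii below $\delta$ then give a square function larger than $\eta/2$. Cover $\R^n$ by balls $B$ of radius $\delta$ whose doubles have bounded overlap. Each $X\cap B$ lies in the open set
\[
B\cap\{S(\nu_j|_{2B})>\eta/2\},
\]
which has capacity $\lec\nu_j(2B)/\eta$ by Proposition \ref{p:weak}. Sum over $B$ and let $\delta\to0$.
\end{proof}

Define
\[
\Lambda(E)=\inf\bigl\{\|\nu\|:\nu\ge0,\ E\cap\{S\nu<1\}\text{ has $\sigma$-finite $\cM$-measure}\bigr\}.
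\]
This set function is monotone, and $\Lambda\lec\Gamma^*$ by (i).

\begin{lemma}\label{l:incr}
If $E_1\subset E_2\subset\cdots$, then $\Lambda(\bigcup_jE_j)=\lim_j\Lambda(E_j)$.
\end{lemma}

\begin{proof}
Assume the limit $b$ is finite. Choose competitors $\nu_j$ for $E_j$ with $\|\nu_j\|\le b+1/j$, and let $Y$ be the union of their exceptional sets. A subsequence converges weakly to some $\nu$ with $\|\nu\|\le b$. Apply Lemma \ref{l:escape} to the sets $E_j\setminus Y$ with $\eta=1/2,1/3,\dots$. It shows that $\nu$ is a competitor for $\bigcup_jE_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cap}]
Assume $E\ne\varnothing$ and $\Gamma(E)<b<\infty$. We first show that $\Lambda(E)\lec b$, by Choquet's selection argument. Write $E=F(\N^\N)$ with $F$ continuous, and let $a<\Lambda(E)$. By Lemma \ref{l:incr} we can choose $m_1,m_2,\dots$ successively so that the sets
\[
E_k=F(\{\omega:\omega_i\le m_i\text{ for }i\le k\})
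\]
satisfy $\Lambda(E_k)>a$. The set $K=F(\{\omega:\omega_i\le m_i\text{ for all }i\})$ is a compact subset of $E$. By a diagonal argument, every open $O\supset K$ contains some $E_k$, so $a<\Lambda(O)\lec\Gamma(O)$. By \eqref{e:outer}, $a\lec\Gamma(K)\le b$.

Hence there is $\nu\ge0$ with $\|\nu\|\lec b$ such that $E'=E\cap\{S\nu<1\}$ has $\sigma$-finite $\cM$-measure. By (i), $\Gamma^*(E\setminus E')\lec b$.

The set $E'$ is Souslin, hence universally measurable, and it is covered by countably many Borel sets of finite $\cM$-measure. So $E'=Y\cup\bigcup_jK_j$, where $\cM(Y)=0$ and the $K_j\subset E$ are compact and increasing. In particular $\Gamma^*(Y)=0$.

By \eqref{e:outer} and (i) there are $\nu_j\ge0$ with $S\nu_j\ge1$ on $K_j$ and $\|\nu_j\|\lec b$. Let $\nu'$ be the weak limit of a subsequence. Proposition \ref{p:weak} and Lemma \ref{l:escape} give
\[
\Gamma^*\Bigl(\bigcup_jK_j\Bigr)\le\Gamma(\{S\nu'>1/2\})+\cM\Bigl(\bigcup_jK_j\cap\{S\nu'\le1/2\}\Bigr)\lec b.
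\]
Adding the three parts, $\Gamma^*(E)\lec b$. Let $b$ decrease to $\Gamma(E)$.
\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[AD20]{AD20} J.~Azzam and D.~D\k{a}browski. An $\alpha$-number characterization of $L^p$ spaces on uniformly rectifiable sets. arXiv:2009.10111, 2020.

\bibitem[All72]{All72} W.~K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95, 1972.

\bibitem[AT15]{AT15} J.~Azzam and X.~Tolsa. Characterization of $n$-rectifiability in terms of Jones' square function: Part II. \emph{Geom. Funct. Anal.} 25, 2015.

\bibitem[ATT20]{ATT20} J.~Azzam, X.~Tolsa, and T.~Toro. Characterization of rectifiable measures in terms of $\alpha$-numbers. \emph{Trans. Amer. Math. Soc.} 373, 2020.

\bibitem[Cho54]{Cho54} G.~Choquet. Theory of capacities. \emph{Ann. Inst. Fourier} 5, 1954.

\bibitem[Cho59]{Cho59} G.~Choquet. Sur les $G_\delta$ de capacit\'e nulle. \emph{Ann. Inst. Fourier} 9, 1959.

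\bibitem[CT20]{CT20} A.~Chang and X.~Tolsa. Analytic capacity and projections. \emph{J. Eur. Math. Soc.} 22, 2020.

\bibitem[DT24]{DT24} D.~D\k{a}browski and X.~Tolsa. The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem. arXiv:2402.08615, 2024.

\bibitem[GS19]{GS19} D.~Girela-Sarri\'on. Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$. \emph{J. Anal. Math.} 137, 2019.

\bibitem[JNT18]{JNT18} B.~Jaye, F.~Nazarov, and X.~Tolsa. The measures with an associated square function operator bounded in $L^2$. \emph{Adv. Math.} 339, 2018. arXiv:1612.04754.

\bibitem[Mat95]{Mat95} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge Univ. Press, 1995.

\bibitem[MU26]{MU26} C.~Marshall and I.~Uriarte-Tuero. The Favard length of the four-corner Cantor set. arXiv:2612.32861, 2026.

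\bibitem[Nas51]{Nas51} J.~Nash. Non-cooperative games. \emph{Ann. of Math.} 54, 1951.

\bibitem[OAI26]{OAI26} OpenAI. Riesz transforms and uniform rectifiability in higher codimension. Preprint, github.com/openai/math, 2026.

\bibitem[Sar26]{Sar26} A.~D. Sarkar. Subadditivity of analytic capacity. arXiv:2612.12389, 2026.

\bibitem[Tol02]{Tol02} X.~Tolsa. On the analytic capacity $\gamma_+$. \emph{Indiana Univ. Math. J.} 51, 2002.

\bibitem[Tol03]{Tol03} X.~Tolsa. Painlev\'e's problem and the semiadditivity of analytic capacity. \emph{Acta Math.} 190, 2003.

\bibitem[Tol09]{Tol09} X.~Tolsa. Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality. \emph{Proc. Lond. Math. Soc.} 98, 2009.

\bibitem[Tol15]{Tol15} X.~Tolsa. Characterization of $n$-rectifiability in terms of Jones' square function: Part I. \emph{Calc. Var. Partial Differential Equations} 54, 2015.

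\bibitem[Tol17]{Tol17} X.~Tolsa. Rectifiable measures, square functions involving densities, and the Cauchy transform. \emph{Mem. Amer. Math. Soc.} 245, 2017.

\bibitem[Vol03]{Vol03} A.~Volberg. \emph{Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}. CBMS Regional Conf. Ser. in Math. 100, Amer. Math. Soc., 2003.

\end{thebibliography}
\end{document}
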